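\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb, amsmath, amsthm, braket}
\usepackage[round]{natbib}

\DeclareMathOperator{\Ima}{Im}
\newcommand{\eps}{\varepsilon}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\poly}{\mathrm{poly}}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\title{A Quantum Algorithm for Betti Numbers at the Tur\'an Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The quantum algorithm of \cite{GK} and its successors compute the $k$th Betti number of an $n$-vertex clique complex at a cost proportional to $\binom nk^{1/2}$. We present an algorithm that, on every graph and under the same spectral gap assumption, replaces $\binom nk$ by $(n/k)^k\exp(O(k(k/n)^{1/14}))$. For $k=o(n)$ this saves a factor of $e^{k/2-o(k)}$, up to polynomial overhead, and the base $n/k$ matches that of the largest possible Betti number. For $k\le n^{1/15}$ and an inverse polynomial gap, we obtain a multiplicative approximation in polynomial time whenever the Betti number is within a polynomial factor of that maximum. The earlier bounds are polynomial only when $k=O(\log n)$. A second, simpler construction replaces $\binom nk$ by $\binom{\lfloor 3n/4\rfloor}{k}$, which gives an exponential saving for $k$ proportional to $n$ as well.
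\end{abstract}

\maketitle

\section{Background and Definitions} \label{section:background}
The input is a graph $G$ on $V=\{1,\dots,n\}$ and an integer $k\ge2$. We write $m=n/k$. As in \cite{GK} (GK), a $j$-simplex is a clique with $j$ vertices, so our indices exceed the usual ones by 1. Let $S_j$ be the set of $j$-simplices, with $S_0=\{\emptyset\}$. We store vertex sets as $n$-bit strings. Let $\HH_j\subseteq\mathbb{C}^{2^n}$ be the span of $S_j$, and let $\Pi$ be the projector onto $\bigoplus_j\HH_j$. For a chain $\phi\in\HH_j$ we write $\phi(\sigma)=\braket{\sigma|\phi}$.

We use the fermionic form of the boundary map (\cite{CC}; \cite{Ubaru}). The operator $a_v$ deletes $v$ from a set, with sign $(-1)^{i-1}$ if $v$ is its $i$th element, and it annihilates sets that do not contain $v$. For $X\subseteq V$ let $\partial_X=\sum_{v\in X}a_v$ and $\Gamma_X=\partial_X+\partial_X^\dagger$. The anticommutation relations give
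\begin{equation}\label{eq:car}
\Gamma_X^2=\partial_X\partial_X^\dagger+\partial_X^\dagger\partial_X=|X|\,I .
\end{equation}
The boundary map $\partial_j$ is the restriction of $\partial_V$ to $\HH_j$. The operator $B=\Pi\Gamma_V\Pi$ has norm at most $\sqrt n$, and $B^2$ acts on $\HH_k$ as the Laplacian $\Delta_k=\partial_k^\dagger\partial_k+\partial_{k+1}\partial_{k+1}^\dagger$. Let $P$ be the projector onto $\ker\Delta_k\subseteq\HH_k$. Its rank is the Betti number $\beta_k$. As in earlier work, we are given a number $\lambda\in(0,n]$ such that $\Delta_k$ has no eigenvalue in $(0,\lambda)$.

Let $N[v]$ be the set of vertices that are \emph{not} adjacent to $v$, including $v$ itself. For $\sigma\subseteq V$ let
$$F(\sigma)=V\setminus\bigcup_{u\in\sigma}N[u].$$
If $\sigma$ is a simplex, then $F(\sigma)$ consists of the vertices that can be added to it. We call them \emph{free}.

A circuit \emph{block-encodes} an operator $A$ if it acts as $A$ when its ancillas start and end in $\ket0$. It \emph{prepares} a vector $\psi$ with $\|\psi\|\le1$ if $\psi$ is the part of its output with all ancillas in $\ket0$. We write $A^+$ for the pseudoinverse, and $O^*$ hides factors polynomial in $n$ and $\log(n/\lambda)$. We need two standard tools.

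\emph{Singular value transformation} (\cite{GSLW}). Let $0<\eta\le\gamma\le1/2$. With $O(\gamma^{-1}\log(1/\eta))$ uses of a block-encoding of $A$ and its inverse, one can block-encode, to error $\eta$,
\begin{itemize}
\item any of $A^+A$, $I-A^+A$ and $\gamma A^+/2$, if the non-zero singular values of $A$ are at least $\gamma$;
\item $A/(2\gamma)$, if $\|A\|\le\gamma$.
\end{itemize}
The circuit depends on $A$ only through these uses. If there are $d$ uses, an error $\eta'$ in $A$ changes the result by $O(d\sqrt{\eta'})$.

\emph{Amplitude estimation} (\cite{BHMT}). With $O(1/\xi)$ uses of a circuit that prepares $\psi$ and its inverse, one can estimate $\|\psi\|$ to within $\xi$ with probability at least $8/\pi^2$.

Rotations and singular value transformations have costs polylogarithmic in the inverse error. We make these errors exponentially small and omit them from the formulas.

\section{Overview of the Algorithm}
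The algorithms of \cite{LGZ}, GK, \cite{Berry} and \cite{MGB} all rest on the identity $\beta_k=\sum_{s\in S_k}\|P\ket s\|^2$, and they reach the simplices $s$ by searching through all $\binom nk$ vertex sets. But the Betti number is always much smaller than $\binom nk$, which is roughly $(em)^k$. Every graph satisfies
\begin{equation}\label{eq:turan}
\beta_k\le(m-1)^k ,
\end{equation}
and the maximum of $\beta_k$ is $\prod_i(n_i-1)$, attained by the Tur\'an graph with $k$ nearly equal parts $n_1,\dots,n_k$ (\cite{Kozlov}; \cite{BB}, Proposition 8 and Theorem 10). We will bring the cost down to this scale, replacing $\binom nk$ by
\begin{equation}\label{eq:M}
M=\min\left\{m^k\exp\left(\frac{Ck}{m^{1/14}}\right),\ \binom{\lfloor3n/4\rfloor}{k}\right\},
\end{equation}
where $C$ is an absolute constant.

The idea is to replace each $\ket s$ by a chain $z_s$ with $Pz_s=P\ket s$, which leaves the identity intact. We choose $z_s$ to be supported on simplices with few free vertices of a certain kind. Such simplices are scarce, and a greedy process samples them well. The coefficients of $z_s$ also decay quickly away from $s$. Together these facts let us prepare $Z^{-1/2}\sum_s\ket s\otimes z_s$ in polynomial time with $Z$ close to $m^k$. We then apply $P$ and estimate the squared norm, which is exactly $\beta_k/Z$. The resulting gate count is stated in Theorem \ref{thm:main}.

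\section{State Preparation} \label{section:prep}
Nothing in this section uses the spectral gap.

\subsection{Chains of low energy have few free vertices}
We start from the local expansion of the Laplacian of a clique complex, which is familiar from \cite{ABM}. Part (b) below is an averaged form of the Gershgorin bound of \cite{Lew}. Part (a) is the estimate that takes us down to $m^k$.

\begin{lemma}\label{lem:free}
In a graph with at most $n$ vertices, let $\phi\in\HH_j$ be a unit vector, let $U$ be a set of vertices, and put $f=\sum_\sigma|\phi(\sigma)|^2\,|F(\sigma)\cap U|$.
\begin{enumerate}
\item[(a)] If $|N[v]|\le D$ for all $v\in U$, then $f\le2jD+2\sqrt n\,\|B\phi\|$.
\item[(b)] If $U$ is the whole vertex set and $B\phi=0$, then $f+j\le n/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R_v=\partial_V\Pi a_v^\dagger+\Pi a_v^\dagger\partial_V$ and let $\sigma$ be a simplex. If $v\in F(\sigma)$, the projectors have no effect and $R_v\ket\sigma=\ket\sigma$. Otherwise $\Pi a_v^\dagger\ket\sigma=0$, and $\Pi a_v^\dagger a_u\ket\sigma$ can be non-zero only if $v\in F(\sigma-u)$, which forces $u\in N[v]$. In both cases
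$$R_v\ket\sigma=\mathbf 1[v\in F(\sigma)]\ket\sigma+\sum_{u\in N[v]}\Pi a_v^\dagger a_u\ket\sigma .$$
For $\rho\in S_{j-1}$ and $u\in F(\rho)$, put $\phi_\rho(u)=\bra\rho a_u\phi=\pm\phi(\rho+u)$. Summing over $v\in U$ gives $\sum_{v\in U}\langle\phi,R_v\phi\rangle=f+h$, where
$$h=\sum_{\rho\in S_{j-1}}\ \sum_{u\in F(\rho)}\phi_\rho(u)\sum_{v\in N[u]\cap U\cap F(\rho)}\overline{\phi_\rho(v)} .$$
The same sum equals $\langle\Pi\partial_V^\dagger\phi,\partial_U^\dagger\phi\rangle+\langle\partial_U\phi,\partial_V\phi\rangle$. By Cauchy--Schwarz and \eqref{eq:car},
\begin{equation}\label{eq:fh}
|f+h|\le\sqrt n\,\|B\phi\| .
\end{equation}
For $v\in\sigma$ let $A_v(\sigma)=N[v]\cap F(\sigma-v)$. These are the vertices $u$ with $N[u]\cap\sigma=\{v\}$. For fixed $\sigma$ the sets $A_v(\sigma)$ are therefore disjoint from each other and from $F(\sigma)$, and $F(\sigma-v)=F(\sigma)\cup A_v(\sigma)$.

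(a) We have $\sum_{\rho,u}|\phi_\rho(u)|^2=j$. Apply Cauchy--Schwarz to the sum over $(\rho,u)$ and then to the sum over $v$, and substitute $\sigma=\rho+v$. This gives
$$|h|^2\le j\sum_\sigma|\phi(\sigma)|^2\sum_{v\in\sigma\cap U}\ \sum_{u\in A_v(\sigma)}|N[u]\cap U\cap F(\sigma-v)| .$$
Split $F(\sigma-v)$ into $F(\sigma)$ and $A_v(\sigma)$. Each $u$ occurs at most once in the two inner sums, and each vertex of $U$ lies in at most $D$ sets $N[u]$. So the first part contributes at most $D|F(\sigma)\cap U|$. The second contributes at most $\sum_{v\in\sigma\cap U}|A_v(\sigma)|^2\le jD^2$. Hence
$$|h|\le\sqrt{jD(f+jD)}\le jD+f/2,$$
and (a) follows from \eqref{eq:fh}.

(b) Here $f+h=0$. The terms of $h$ with $u=v$ add up to $j$. By $|xy|\le(|x|^2+|y|^2)/2$, the other terms have total absolute value at most
$$\sum_\sigma|\phi(\sigma)|^2\sum_{v\in\sigma}(|A_v(\sigma)|-1)\le n-f-j .$$
Thus $f+j\le n-f-j$.
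\end{proof}

\subsection{The replacement chains}
Put $\eps=1/\lfloor m^{1/13}\rfloor$ and $L=1+\ln(1+1/\eps)$. Since $\eps^{-4}e^{8L}=O(m^{12/13})$, there is a constant $m_0$ such that for $m\ge m_0$,
\begin{equation}\label{eq:params}
\eps^2m\ge162\qquad\text{and}\qquad(162e)^2\,\eps^{-4}\,e^{1+8L}\le m .
\end{equation}
We assume $m\ge m_0$ until Section \ref{section:second}. For a simplex $\tau$ let
$$U_\tau=\{v\in F(\tau):|N[v]\cap F(\tau)|\le4m\}.$$
For $s,t\in S_k$ with $j=|t\setminus s|$, call the pair $(s,t)$ \emph{good} if
\begin{equation}\label{eq:good}
|F(t)\cap U_{s\cap t}|\le(8m+1)j+\eps n .
\end{equation}
This can be tested in polynomial time. Let $Q_s$ be the projector onto the span of those $t\in S_k$ for which $(s,t)$ is not good. The next lemma shows that the Laplacian compressed to this subspace always has a large gap.

\begin{lemma}\label{lem:gap}
Let $b=\eps\sqrt n/3$. Then $\|B\phi\|\ge b\|\phi\|$ for all $\phi$ in the range of $Q_s$.
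\end{lemma}

\begin{proof}
Let $B'=\Pi\Gamma_{V\setminus s}\Pi$, so that $\|B-B'\|\le\sqrt k$ by \eqref{eq:car}. The operator $B'$ does not change the intersection of a simplex with $s$, so it is a direct sum of blocks indexed by $\tau\subseteq s$. Orient each simplex in block $\tau$ by listing the vertices of $\tau$ last. The block is then exactly the operator $B$ of the graph induced on $F(\tau)\setminus s$.

Let $\phi'$ be a non-zero component of $\phi$ in block $\tau$, scaled to norm 1. It is a $j$-chain of the induced graph, where $j=k-|\tau|$. Every $t$ in its support violates \eqref{eq:good} and has $|F(t)\cap s|\le j$. So $t$ has more than $8mj+\eps n$ free vertices in $U_\tau\setminus s$. Lemma \ref{lem:free}(a), with $U=U_\tau\setminus s$ and $D=4m$, gives $\|B'\phi'\|\ge\eps\sqrt n/2$. The blocks are orthogonal, so
$$\|B\phi\|\ge(\eps\sqrt n/2-\sqrt k)\|\phi\| .$$
Finally $\sqrt k\le\eps\sqrt n/6$ by \eqref{eq:params}.
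\end{proof}

Thus $Q_sB^2Q_s$ is invertible on the range of $Q_s$. We sweep $\ket s$ out of that range, as in the balayage of potential theory, by setting
$$z_s=\ket s-B^2(Q_sB^2Q_s)^+\ket s\in\HH_k .$$
Since $PB^2=0$ and $b\ge1$, we have
\begin{equation}\label{eq:z}
Pz_s=P\ket s,\qquad Q_sz_s=0,\qquad\|z_s\|\le n+1 .
\end{equation}
In particular, $z_s(t)=0$ unless $(s,t)$ is good.

\subsection{Computing their coefficients}
It is not enough for $z_s(t)$ to be small when $t$ is far from $s$. We need a circuit that produces this coefficient already magnified. The conjugation argument of \cite{CT}, normally used only to prove decay, can be turned into such a circuit. Put $g_0=1$ and, for $1\le j\le k$,
$$g_j=\frac{b}{3\sqrt{2j}}=\sqrt{\frac{\eps^2n}{162j}} .$$
By \eqref{eq:params}, $1\le g_j\le\sqrt n$.

\begin{lemma}\label{lem:coeff}
Let $\alpha=8n^3+1$. A circuit of size $O^*(1)$, controlled on $s,t\in S_k$, block-encodes the scalar $g_j^{2j}z_s(t)/\alpha$, where $j=|t\setminus s|$.
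\end{lemma}

\begin{proof}
Write $g=g_j$ and $Q=Q_s$. Define a diagonal operator by $E\ket r=g^{|(r\triangle s)\cap(t\triangle s)|}\ket r$ for $r\subseteq V$. It commutes with $\Pi$ and $Q$, fixes $\ket s$, and multiplies $\ket t$ by $g^{2j}$. Let $\tilde B=EBE^{-1}$. Then $\tilde B=B+K$, where
$$K=\Pi\left[(g-1)J+(g^{-1}-1)J^\dagger\right]\Pi,\qquad J=\sum_{v\in t\setminus s}a_v^\dagger+\sum_{v\in s\setminus t}a_v .$$
Since $JJ^\dagger+J^\dagger J=2jI$, we get $\|K\|\le(g-g^{-1})\sqrt{2j}\le b/3$. Let $\phi$ be a unit vector in the range of $Q$, and put $x=\|B\phi\|$. Lemma \ref{lem:gap} gives $x\ge b$, so
$$\operatorname{Re}\langle\phi,\tilde B^2\phi\rangle=\operatorname{Re}\langle(B+K^\dagger)\phi,(B+K)\phi\rangle\ge x^2-\frac{2bx}{3}-\frac{b^2}{9}\ge\frac{2b^2}{9}\ge1 .$$
Hence $Q\tilde B^2Q$ is invertible on the range of $Q$, with all singular values there at least 1, and it vanishes on the orthogonal complement. It follows that $(Q\tilde B^2Q)^+=E(QB^2Q)^+E^{-1}$, and therefore
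$$\bra tY\ket s=g^{2j}z_s(t),\qquad\text{where }Y=I-\tilde B^2(Q\tilde B^2Q)^+ .$$

We never implement $E$ itself. The operator $\tilde B$ is a combination of the $2n$ operators $\Pi a_v\Pi$ and $\Pi a_v^\dagger\Pi$, with coefficients in $\{1,g,1/g\}$ that can be read off from $s$ and $t$. So we can block-encode $\tilde B/(2n^{3/2})$, and then $\tilde B^2/(4n^3)$ and $Q\tilde B^2Q/(4n^3)$. Singular value transformation with $\gamma=1/(4n^3)$ gives $(Q\tilde B^2Q)^+/2$. A product and a linear combination then give $Y/\alpha$. To extract the entry, XOR $s$ into a fresh ancilla register, apply this block-encoding to that register, and XOR $t$ into it.
\end{proof}

\subsection{Assembling the state}
It remains to sample the good pairs. The following lemma is proved in Section \ref{section:greedy}.

\begin{lemma}\label{lem:sampler}
For each $\sigma\subseteq V$ there is a probability distribution $q_\sigma$ on subsets of $V$ with these properties. The numbers $q_\sigma(\tau)$ are computable in polynomial time, and a circuit of size $O^*(1)$ controlled on $\sigma$ prepares $\sum_\tau\sqrt{q_\sigma(\tau)}\ket\tau$. If $(s,t)$ is good and $j=|t\setminus s|$, then
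$$1/q_{t\setminus s}(s\cap t)\le m^{k-j}\exp\big((1+8L)j+3\eps Lk\big).$$
\end{lemma}

\begin{proposition}\label{prop:first}
Let $Z_1=\alpha^2(k+1)\,m^ke^{3\eps Lk}$. A circuit of size $O^*(1)$ prepares
$$\psi_1=Z_1^{-1/2}\sum_{s\in S_k}\ket s\otimes z_s .$$
\end{proposition}

\begin{proof}
In superposition, choose $j\in\{0,\dots,k\}$ uniformly, choose two independent uniform $j$-subsets $\sigma,\sigma'\subseteq V$, and choose $\tau$ from $q_\sigma$. Uniform subsets can be prepared with the combinatorial number system, as in GK. Raise a failure flag unless the three sets are disjoint and $s=\tau\cup\sigma'$, $t=\tau\cup\sigma$ form a good pair of $k$-simplices. On the remaining branch, $(j,\sigma,\sigma',\tau)$ and $(s,t)$ determine each other in polynomial time, so we can replace the former by the latter. Each good pair now has amplitude $\sqrt{p(s,t)}$, where
$$p(s,t)=\frac{q_{t\setminus s}(s\cap t)}{(k+1)\binom nj^2} .$$

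Apply Lemma \ref{lem:coeff}, and then rotate one more ancilla to multiply the amplitude by
$$r(s,t)=\frac{\alpha}{g_j^{2j}\sqrt{Z_1\,p(s,t)}} .$$
This leaves amplitude $z_s(t)/\sqrt{Z_1}$ on each good pair, which by \eqref{eq:z} is the required vector.

We must check that $r(s,t)\le1$. From $\binom nj\le(en/j)^j$ we get $\binom nj g_j^{-2j}\le(162e/\eps^2)^j$, and this also holds for $j=0$. By Lemma \ref{lem:sampler} and \eqref{eq:params},
$$r(s,t)^2\le\binom nj^2g_j^{-4j}\,m^{-j}e^{(1+8L)j}\le\left(\frac{(162e)^2e^{1+8L}}{\eps^4m}\right)^j\le1. \qedhere$$
\end{proof}

\subsection{A simpler state for every $k$} \label{section:second}
We now drop the assumption on $m$. Lemma \ref{lem:free}(b) shows that $\beta_k=0$ if $k>n/2$, so let $k\le n/2$. Let $T=\{s\in S_k:|F(s)|+k\le n/2\}$, and let $\Pi_T$ be the projector onto its span.

\begin{proposition}\label{prop:second}
We have $P\Pi_TP\succeq P/(n+1)$. With $Z_2=2\binom{\lfloor3n/4\rfloor}{k}$, a circuit of size $O^*(1)$ prepares
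$$\psi_2=Z_2^{-1/2}\sum_{s\in T}\ket s\ket s .$$
\end{proposition}

\begin{proof}
Let $\phi\in\ker\Delta_k$ be a unit vector. By Lemma \ref{lem:free}(b), the mean of $|F(s)|+k$ under $|\phi(s)|^2$ is at most $n/2$. Outside $T$ this integer is at least $(n+1)/2$. Markov's inequality gives $\|\Pi_T\phi\|^2\ge1/(n+1)$.

To encode $s\in T$, scan $V$ in increasing or decreasing order. Skip $v$ if it is non-adjacent to an element of $s$ already seen, and otherwise record one bit saying whether $v\in s$. There are at least $n/2$ vertices outside $s\cup F(s)$, and each is skipped in at least one direction. So some direction records at most $\lfloor3n/4\rfloor$ bits, exactly $k$ of which are ones. Take the first such direction and pad with zeroes.

This injects $T$ into a set of $Z_2$ codewords, with encoding and decoding in polynomial time. Prepare the uniform superposition of codewords and flag those that do not encode an element of $T$. Replace each remaining codeword by its simplex, and copy the simplex.
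\end{proof}

\section{Kernel Projection} \label{section:projection}
Let $\Pi_k$ be the projector onto $\HH_k$. The operator $A=B\Pi_k/(2n)$ is an average of $2n$ operators that are easy to block-encode, and its non-zero singular values are at least $\sqrt\lambda/(2n)$. So we can block-encode $P=(I-A^+A)\Pi_k$ with $O^*(\lambda^{-1/2})$ gates. Put $P_1=P$. By \eqref{eq:z},
$$\|(I\otimes P_1)\psi_1\|^2=\frac1{Z_1}\sum_{s\in S_k}\|P\ket s\|^2=\frac{\beta_k}{Z_1}.$$

For the second state, Proposition \ref{prop:second} shows that $P\Pi_T$ has rank $\beta_k$ and that its non-zero singular values are at least $(n+1)^{-1/2}$. Hence $P_2=(P\Pi_T)^+(P\Pi_T)$ can also be block-encoded with $O^*(\lambda^{-1/2})$ gates. It projects onto a $\beta_k$-dimensional subspace of the span of $T$, so
$$\|(I\otimes P_2)\psi_2\|^2=\frac1{Z_2}\sum_{s\in T}\|P_2\ket s\|^2=\frac{\beta_k}{Z_2}.$$

\section{Sampling} \label{section:sampling}
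Take $i=1$ if $m\ge m_0$ and $Z_1\le Z_2$, and take $i=2$ otherwise. Write $\psi=\psi_i$ and $Z=Z_i$. We claim that $Z=O^*(M)$ for a suitable constant $C$ in \eqref{eq:M}. For $m\ge m_0$ this holds because $\eps L=O(m^{-1/14})$. For $m<m_0$, the binomial coefficient in \eqref{eq:M} is at most $(em)^k$, so it attains the minimum once $C\ge m_0^{1/14}$.

We first amplify $\psi$, so that the gap multiplies as little of the cost as possible. Estimate $\|\psi\|$ to within $Z^{-1/2}$, using $O^*(\sqrt Z)$ gates. Let $\nu$ be the estimate plus $Z^{-1/2}$, or $1/2$ if that is smaller. Then either $\|\psi\|\le\nu$ or $\nu=1/2$, and in both cases $\psi/(2\nu)$ can be prepared with $O^*(1/\nu)$ gates. We have $Z\|\psi\|^2\le(n+1)^2|S_k|$ by \eqref{eq:z} or by $T\subseteq S_k$, so
$$\nu^2Z=O^*(\min\{M,|S_k|+1\}).$$
Applying $I\otimes P_i$ to $\psi/(2\nu)$ gives a vector of norm $\sqrt{\beta_k}/(2\nu\sqrt Z)$. For $\xi\le2\nu\sqrt Z$, amplitude estimation therefore returns $x$ with $|x-\sqrt{\beta_k}|\le\xi$ using
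$$O^*\left(\frac{\nu\sqrt Z}{\xi}\left[\frac1\nu+\frac1{\sqrt\lambda}\right]\right)=O^*(W/\xi)$$
gates, where
$$W=\sqrt M+\sqrt{\min\{M,|S_k|+1\}/\lambda}\,.$$

The initial estimate of $\|\psi\|$ can be made cheaper when $\psi$ is large. Halve its error repeatedly, starting from 1, and stop when the error is at most half the estimate or at most $Z^{-1/2}$. Define $\nu$ using this final error in place of $Z^{-1/2}$. The bounds above still hold. Since $\|\psi\|^2\ge\beta_k/Z$, this step now costs only $O^*(\sqrt{Z/(\beta_k+1)})$ gates.

As $\beta_k$ is unknown, we also start from $\xi=2\nu\sqrt Z$ and halve $\xi$ repeatedly. For the exact value, stop when only one integer $\beta\ge0$ satisfies $|x-\sqrt\beta|\le\xi$. This happens once $\xi\le1/(4\sqrt{\beta_k+1})$. For multiplicative error $\delta\in(0,1)$, also stop when $\xi\le\delta x/5$, and in that case output $x^2$. Then $|x-\sqrt{\beta_k}|\le\delta\sqrt{\beta_k}/4$, so $|x^2-\beta_k|\le\delta\beta_k$. This second rule applies once $\xi\le\delta\sqrt{\beta_k}/6$.

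There are $\poly(n)$ rounds in all. Taking the median of $O(\log n)$ repetitions in each round makes every estimate correct with probability at least $2/3$. The costs of the rounds grow geometrically, so the last one dominates. We have proved the following.

\begin{theorem}\label{thm:main}
Let $G$ be any graph on $n$ vertices, let $2\le k\le n/2$, and let $\lambda\in(0,n]$ be a given lower bound on the non-zero eigenvalues of $\Delta_k$. Let $M$ be as in \eqref{eq:M}. With probability at least $2/3$, a quantum algorithm computes $\beta_k$ exactly using
\begin{equation}\label{eq:main}
O^*\left(\sqrt{\beta_k+1}\left[\sqrt M+\sqrt{\frac{\min\{M,|S_k|+1\}}{\lambda}}\,\right]\right)
\end{equation}
gates. For an estimate with multiplicative error $\delta\in(0,1)$, the factor $\sqrt{\beta_k+1}$ is replaced by $1/(\delta\sqrt{\beta_k+1})$.
\end{theorem}

If $k\le n^{1/15}$ then $m\ge k^{14}$, so $M\le e^Cm^k$. In this range the Tur\'an graph has $\beta_k\ge(m-2)^k\ge m^k/2$. Thus $M$ is at most a constant times the largest possible Betti number.

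\begin{corollary}\label{cor:poly}
Let $k\le n^{1/15}$ and $\lambda\ge1/\poly(n)$. If $\beta_k$ is within a factor $\poly(n)$ of its maximum over all $n$-vertex graphs, then it can be estimated to multiplicative error $\delta$ with $\poly(n)/\delta$ gates.
\end{corollary}

\section{Remarks}
\subsection{Complexity of earlier algorithms}
In our notation, the bound of GK for the exact value is
$$O^*\left(\sqrt{\beta_k}\left[\sqrt{\binom nk}+\frac{\sqrt{|S_k|}}{\lambda}\right]\right).$$
The best later bounds that we know for arbitrary graphs are those of \cite{Berry} and \cite{MGB}. They improve the polynomial factors and the number of qubits, and Section \ref{section:projection} follows them in using a polynomial filter in place of phase estimation. Both retain the factor $\binom nk^{1/2}$. \cite{Mayer} still identify the normalization as a basic obstacle, and they avoid it by passing to a different homology theory.

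Our $M$ is always at most $(3/4)^k\binom nk$ and at most $2^{3n/4}$. So the worst case over $k$ of the factor $\binom nk^{1/2}$ falls from about $2^{n/2}$ to at most $2^{3n/8}$. For large $m$ the saving is greater. The entropy bound $\binom nk\ge m^k(1-1/m)^{k-n}/(n+1)$ and \eqref{eq:turan} give
$$\binom nk\ge\frac{e^{k(1-O(m^{-1/14}))}}{n+1}\,M\qquad\text{and}\qquad\binom nk\ge\frac{e^k}{n+1}\,\beta_k .$$
The earlier bounds for multiplicative error contain the factor $(\binom nk/\beta_k)^{1/2}$. By the second inequality, they are superpolynomial on \emph{every} family of graphs unless $k=O(\log n)$. GK raised the possibility of polynomial running time on graphs with exponentially large Betti numbers. With the earlier bounds this cannot occur beyond $\beta_k=n^{O(\log n)}$, whereas Corollary \ref{cor:poly} reaches $\beta_k=\exp(n^{\Omega(1)})$.

Faster preparation of the uniform state on $S_k$ would not have been enough. Take $k$ even and $m=k^{14}$. Let $G$ be the join of $k-1$ independent sets of size $m$ with one graph made of two disjoint cliques of size $m/2$. The Laplacian of a join is the sum of those of its factors. Here each factor has eigenvalues in $\{0,m/2,m\}$, and its kernel lies in $\HH_1$, with dimension $m-1$ or $1$. So $\beta_k=(m-1)^{k-1}$, we may take $\lambda=m/2$, and our algorithm is polynomial. On the other hand, counting the simplices with $i+1$ vertices in one of the two cliques gives
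$$|S_k|\ge\binom{m/2}{i+1}\binom{k-1}{i}m^{k-1-i}\ge\frac{m^k}{2i+2}\left(\frac{k-1}{2i(i+1)}\right)^i .$$
With $i=\lfloor\sqrt k/3\rfloor$ this shows $|S_k|/\beta_k=2^{\Omega(\sqrt k)}$. The earlier algorithms are therefore superpolynomial on these graphs even if the uniform state is free.

\subsection{Limitations}
Our normalization is optimal in the following limited sense. If a circuit accepts every graph with probability $\beta_k/Z$, where $Z$ depends only on $n$ and $k$, then the Tur\'an graph forces $Z\ge(\lfloor m\rfloor-1)^k$. We match this up to $\poly(n)$ for $k\le n^{1/15}$, and up to $\poly(n)e^{o(k)}$ for $k=o(n)$. This is not a lower bound for all algorithms, and we do not claim a separation from classical computation.

We have not optimized the exponents $1/14$ and $1/15$, and the constant $m_0$ is far too large for practical use. Our polynomial overhead also exceeds that of the earlier algorithms, so we claim no gain for $k=O(\log n)$. Finally, the dependence on $\lambda$ remains, and \cite{BMN} show that Laplacian gaps can be exponentially small.

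\subsection{Persistence}
The improvement carries over to persistent Betti numbers. Let $G'\supseteq G$ be a graph on $V$ with boundary maps $\partial'_j$. The persistent Betti number is the rank of the projector $P'$ onto the orthogonal complement of $\ker\partial_k\cap\Ima\partial'_{k+1}$ in $\ker\partial_k$. That intersection contains $\Ima\partial_{k+1}$, so $P'=P'P$. Hence $P'z_s=P'\ket s$ and $P'\Pi_TP'\succeq P'/(n+1)$. Sections \ref{section:projection} and \ref{section:sampling} therefore apply with $P'$ in place of $P$, and with the cost of block-encoding $P'$ in place of $\lambda^{-1/2}$. \cite{MGB} construct this block-encoding under gap assumptions. Under the same assumptions, $\binom nk$ can be replaced by $M$ in their bound, up to polynomial factors.

\section{Appendix}

\subsection{The greedy sampler} \label{section:greedy}
We prove Lemma \ref{lem:sampler}. A graph has at most $m^k$ maximal cliques of size $k$ (see \cite{Byskov}), and we need a robust, algorithmic version of this fact. Our first pass follows the container method of \cite{KW}. Our second uses a random order, as in the coding lemma of \cite{PPZ}.

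\emph{The process.} Fix a prime $\ell\in[n,2n]$. A \emph{seed} is a uniform pair $(c,d)\in\mathbb{Z}_\ell^2$, and it defines $y_v=((cv+d)\bmod\ell)/\ell$ for $v\in V$. These numbers are pairwise independent and uniform on $\{0,1/\ell,\dots,1-1/\ell\}$. By \eqref{eq:params}, $1/\ell\le1/m\le\eps$.

We grow a simplex $\rho$, starting from $\emptyset$. To \emph{offer} a vertex with odds $x$ means to add it to $\rho$ with probability $x/(1+x)$.
\begin{enumerate}
\item For $v=1,\dots,n$: if $v\in F(\rho)$ and $|N[v]\cap F(\rho)|>4m$, offer $v$ with odds $x_v=1/(2m)$.
\item Go through the vertices of $F(\sigma)$ that were not offered in the first pass, in decreasing order of $y_v$, breaking ties by label. If $v\in F(\rho)$, offer $v$ with odds $x_v=1/(m(y_v+\eps))$.
\end{enumerate}
Let $q_\sigma$ be the distribution of the final set.

\emph{Implementation.} For a fixed seed, at most one run outputs a given $\tau$, namely the run that accepts exactly those offered vertices that lie in $\tau$. We can replay this run and compute its probability in polynomial time. Averaging over the $\ell^2$ seeds gives $q_\sigma(\tau)$.

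To prepare the superposition, start with a uniform superposition of seeds and run the process with controlled rotations. The record of the run is a function of $\sigma$, the seed and $\tau$, so it can be uncomputed. Given $\sigma$ and $\tau$, the seed register is then in a state with $\ell^2$ efficiently computable amplitudes. Reversing the preparation of that state erases the seed.

\emph{The probability bound.} Let $(s,t)$ be good, with $\tau=s\cap t$, $\sigma=t\setminus s$ and $j=|\sigma|$. Consider the run that accepts exactly the offered vertices in $\tau$. Since $t$ is a clique, every vertex of $\tau$ lies in $F(\sigma)$ and stays free until it is accepted. So for every seed this run outputs $\tau$. Its probability is at least
$$\prod_{v\in\tau}x_v\cdot\exp\Big(-\sum_{v\text{ offered}}x_v\Big).$$
By Jensen's inequality over the seed,
\begin{equation}\label{eq:jensen}
-\ln q_\sigma(\tau)\le\sum_{v\in\tau}\E\ln\frac1{x_v}+\E\sum_{v\text{ offered}}x_v .
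\end{equation}
Comparing sums with integrals gives
\begin{align}
\E\ln(y_v+\eps)&\le\int_0^1\ln(y+\eps)\,dy=-1+\ln(1+\eps)+\eps\ln(1+1/\eps)\le-1+\eps L, \label{eq:log}\\
\E\frac1{y_v+\eps}&\le\frac1{\ell\eps}+\int_0^1\frac{dy}{y+\eps}\le L . \label{eq:inv}
\end{align}

The first pass does not depend on the seed. Suppose that it offers $n_1$ vertices and accepts a set $\tau_1$ of size $k_1$, and put $\tau_2=\tau\setminus\tau_1$. By \eqref{eq:log} and $\ln2<1$, the first sum in \eqref{eq:jensen} is at most
\begin{equation}\label{eq:accept}
(k-j)(\ln m-1)+2k_1+\eps Lk .
\end{equation}
Let $X$ be the set of vertices in $F(\tau_1)$ that the first pass did not offer. Then $n-|X|\ge n_1$. Also $n-|X|\ge4mk_1$, since each acceptance removes more than $4m$ free vertices. Averaging these two inequalities shows that the odds in the first pass add up to
\begin{equation}\label{eq:passone}
\frac{n_1}{2m}\le k-\frac{|X|}{m}-2k_1 .
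\end{equation}

The second pass offers only vertices $v\in X\cap F(\sigma)$. There are two cases.

Suppose $v\notin\tau_2\cup F(\tau)$. Then $v\in N[u]$ for some $u\in\tau_2$ with $u\ne v$, and $v$ can be offered only if $y_u\le y_v$. Given $y_v$, this has probability $y_v+1/\ell\le y_v+\eps$. So $v$ contributes at most $1/m$ to the expected sum of the odds.

Suppose instead that $v\in\tau_2\cup F(\tau)$. By \eqref{eq:inv}, $v$ contributes at most $L/m$. If $v\in F(\tau)$, then $v$ was free throughout the first pass but was not offered. Free sets only shrink, so $|N[v]\cap F(\tau)|\le4m$. Thus $v\in F(t)\cap U_\tau$. By \eqref{eq:good} and $|\tau_2|\le k-j$, there are at most $k+8mj+\eps n$ vertices in this case.

The expected sum of the odds in the second pass is therefore at most
\begin{equation}\label{eq:passtwo}
\frac{|X|}{m}+\frac Lm(k+8mj+\eps n)\le\frac{|X|}{m}+8Lj+2\eps Lk .
\end{equation}
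Adding \eqref{eq:accept}, \eqref{eq:passone} and \eqref{eq:passtwo} gives
$$-\ln q_\sigma(\tau)\le(k-j)\ln m+(1+8L)j+3\eps Lk,$$
which proves Lemma \ref{lem:sampler}. \qed

\end{document}
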